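# Coulomb Correlations and the Condensate in Pre-formed Pair Models: Exact Bounds at Arbitrary Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Gaussian theory of the crossover from BCS pairing to Bose-Einstein condensation, the Coulomb interaction becomes irrelevant once the pairs are tightly bound. We treat the charged three-dimensional system without approximation, for local pairing interactions. We prove that its condensate fraction is at most $C\exp(-c\,\omega_p/E_F)$ at all temperatures below the plasma frequency $\omega_p$. When a short-range core prevents collapse, the constants are independent of the pairing strength. No crystallization is assumed, and the electron gas and the charged Bose gas are included. The same argument gives a pseudo-gap of width at least of order $\omega_p^2/E_F$ in the local electron spectrum.

---

A pseudo-gap is often taken as a sign that electrons pair before they condense. Two versions of this idea have been pursued. One attributes the separation of the two temperatures to a small phase stiffness, measured by $\omega_p$ [1]. The other attributes it to the small size of the pairs, and interpolates between BCS theory and Bose-Einstein condensation [2,3]. Since the pairs are charged, a full theory must contain both ingredients.

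Maly, Levin and Liu [4] combined them by adding the long-range Coulomb interaction to the Gaussian scheme of Ref. 2. At fixed Fermi energy $E_F$, they found numerically that raising $\omega_p$ lowers $T_c$ and narrows the precursor region in the spin susceptibility and specific heat. At large coupling $g$, however, their theory returns the ideal Bose gas for every $\omega_p$. They traced this to the neglect of mode-mode coupling.

What is known beyond that approximation concerns mainly point bosons. Monte Carlo studies find a steep fall of the condensate fraction with the density parameter $r_s$ [5], and they determine $T_c$ [6]. An exponential fall has been fitted to two-dimensional data and interpreted with a harmonic crystal [7]. The energy at high density is known rigorously [8], and an uncertainty inequality has been used to exclude a condensate in two dimensions with logarithmic forces [9]. For fermions, a spin gap was recently proved in the strongly attractive Hubbard model [10]. We know of no published proof that Coulomb repulsion makes the condensate small in three dimensions, even for point bosons.

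Here we prove that it is exponentially small in $\omega_p/E_F\propto\sqrt{r_s}$, uniformly in the volume and in the binding energy. At large $r_s$ each particle sits near a minimum of the potential of the others, and removing a charge leaves its neighbors out of balance. The configurations with and without that charge therefore cannot both be typical, whereas off-diagonal order requires both.

Penrose and Onsager [11] used a related vacancy argument for a perfect crystal, but we assume no lattice. We borrow the one-particle stability criterion of Efros and Shklovskii [12], the averaging method of Lieb and Thoma for classical Coulomb gases [13], and the exponential weights of Agmon and Davies [14]. As in Ref. 10, Hölder's inequality for traces removes the partition function from the estimates.

We consider the canonical ensemble of $N$ particles in a periodic cube of side $L$, with

$$
H=\sum_i\frac{p_i^2}{2m^*}+\sum_{i<j}\Big[\frac{e^2}{\kappa}\,w(x_i-x_j)+v_{\sigma_i\sigma_j}(x_i-x_j)\Big]. \tag{1}
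$$

Here $w$ is the periodic Coulomb potential with a neutralizing background, $-\nabla^2w=4\pi(\delta-L^{-3})$. We set $\hbar=k_B=1$, define $a$ by $4\pi a^3N/3=L^3$, and put $r_s=m^*e^2a/\kappa$. For electrons, $\omega_p/E_F=0.94\sqrt{r_s}$. The small absolute constants $v_0$ and $d_0$ below are fixed in the proof. We allow two kinds of pairing potential.

- **Bounded case.** The particles are fermions or bosons, $v$ vanishes for $r>a$, and $|v|\le v_0e^2/\kappa a$. This includes $v=0$. It also includes any fixed bounded attraction of this range once $\omega_p$ is large at fixed $E_F$, which is the scaling of Ref. 4.
- **Hard-core case.** The particles are spin-$\frac12$ fermions, and equal spins interact only through a hard core of diameter $d\le d_0a$. Opposite spins interact through a bounded potential of *arbitrary depth and shape* that vanishes for $r>d/4$. The core prevents collapse as $g\to\infty$.

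From now on lengths are in units of $a$ and energies in units of $e^2/\kappa a$, so the mass is $r_s$. The large parameter is

$$
\Lambda=\min(\sqrt{r_s},\,\beta),\qquad \beta=1/T .
$$

It equals $\sqrt{r_s}$ for $T\le\omega_p/\sqrt3$. The letters $C,c$ denote positive constants. They are absolute through Lemma 1, and afterwards may depend on $d$ but on nothing else. We take $N$ larger than an absolute constant. The estimates hold equally for $N\pm1$ particles in the same box. We write $B(y,t)$ for a ball and use the periodic distance between particles.

We begin with the electrostatics of a single configuration $X$, by which we mean positions and spins that respect the hard core. In the hard-core case, call two particles partners if they are closer than $d/2$. No particle has two partners, since these would have equal spins and be closer than $d$. The *unit* $I$ of particle $i$ consists of $i$ and its partner, if any. In the bounded case we put $I=\{i\}$ and $d=0$.

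Let $s=1/10$. Define $\tilde w$ by replacing $1/r$ in $w$, for $r<s$, by the potential $(3s^2-r^2)/2s^3$ of a uniformly charged ball. Then $\tilde w\le w$, with equality for $r\ge s$. Also $|\tilde w|\le C$ and $|\nabla\tilde w(x)|\le C(1+|x|)^{-2}$. Regard

$$
\phi_i(y)=\sum_{j\notin I}\tilde w(y-x_j)
$$

as a periodic function on $\mathbb R^3$. Away from the charged balls its Laplacian is a constant $\nu\in[2,4]$.

Let $y_i$ minimize $\phi_i(y)+|y-x_i|^2/10$ over $\mathbb R^3$, and let $h_i(y)\ge0$ be this function minus its minimum. We define the instability $\eta_i$ of the particle, and the gain $G_i$ from moving it to $y_i$, by

$$
\eta_i=h_i(x_i),\qquad G_i=\phi_i(x_i)-\phi_i(y_i)=\eta_i+\tfrac1{10}|y_i-x_i|^2 . \tag{2}
$$

Newton's theorem gives the average of $\phi_i$ over a ball:

$$
\langle\phi_i\rangle_{B(y,t)}=\phi_i(y)+\frac{\nu t^2}{10}-\sum_{j\notin I}k_t(y-x_j). \tag{3}
$$

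The sum includes periodic images, and $k_t$ is the truncated $1/r$ minus its own ball average. Thus $k_t\ge0$ and $k_t(r)\ge1/\max(r,s)-3/2t$. Averaging the inequality $h_i\ge0$ over the ball yields

$$
\sum_{j\notin I}k_t(y-x_j)\le h_i(y)+t^2/2 . \tag{4}
$$

This has four consequences.

(i) *The target is free.* Taking $y=y_i$ and $t=1$ shows that every particle outside $I$ is at least $1/2$ away from $y_i$.

(ii) *Crowding is limited.* Taking $t=2r\ge1$ shows that at most $4r[h_i(y)+2r^2]$ particles outside $I$ lie within $r$ of $y$. Summing over dyadic shells gives

$$\sum_{j\notin I}(1+|y-x_j|)^{-4}\le C[1+h_i(y)].$$

(iii) *Fields are limited.* By (ii), $|\nabla^2h_i|\le C[1+h_i(y)]$ on $B(y,2)$. For any $h\ge0$, Harnack's inequality and the interior gradient estimate [15] give

$$\sup_{B(y,1)}|\nabla h|\le C\big[h(y)+\sup_{B(y,2)}|\nabla^2h|\big].$$

Hence $|\nabla\phi_i|\le C(1+\eta_i)$ on $B(x_i,1)$, and $|\nabla\phi_i|\le C(1+|y_i-x_i|)$ on $B(y_i,1)$.

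(iv) *Holes are limited.* For every point $y_0$ there is a particle $i$ with $|x_i-y_0|^2\le C(1+\eta_i)$.

To prove (iv), let $\phi=\sum_j\tilde w(\cdot-x_j)$ include all particles, and let $y^*$ maximize $\phi(y)-|y-y_0|^2/4$ over $\mathbb R^3$. Outside the charged balls this function has Laplacian at least $1/2$. So $y^*$ lies within $s$ of some particle, or image, $x_i$. Using $|\phi-\phi_i|\le C$ and (iii),

$$
\phi_i(x_i)-\phi_i(y_0)\ge\tfrac14|y^*-y_0|^2-C(1+\eta_i).
$$

Since $h_i(y_0)\ge0$, the left side is at most $\eta_i+|x_i-y_0|^2/10$. Comparing the two bounds proves (iv).

We now call a configuration *unstable around $z$* if it belongs to

$$
\Omega_z=\{X:\ \eta_i>\epsilon\,(1+|x_i-z|)\ \text{ for some } i\}.
$$

The first lemma says that stability does not survive the removal of a particle or a pair.

**Lemma 1.** *There are absolute constants $\epsilon\in(0,1)$ and $R$ with the following property. Let $X_1=X'\cup Y_1$ and $X_2=X'\cup Y_2$ be configurations. Suppose $Y_1$ consists of a particle in $B(z,1)$ and at most one other. Suppose $Y_2$ consists of at most two particles, none within $R$ of $z$. Then $X_1$ or $X_2$ lies in $\Omega_z$.*

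*Proof.* Suppose neither does, and take $L\ge10R$. If $\epsilon(1+|y_0-z|)\le1$, then $\eta_i\le1+|x_i-y_0|$ for every particle of $X_2$. By (iv), $X_2$ then has a particle within an absolute distance $R_0$ of $y_0$.

Let $p\in B(z,1)$ be the first particle of $Y_1$. If there is a second particle $p'$ with $0<|p-p'|\le R$, let $\hat n$ be the unit vector from $p'$ to $p$. Otherwise choose $\hat n$ arbitrarily. Take $y_0=p+(R_0+2)\hat n$ and $\epsilon\le1/(R_0+4)$. We obtain a particle $i$ of $X_2$ with

$$
(x_i-p)\cdot\hat n\ge2,\qquad |x_i-p|\le2R_0+2 .
$$

For large $R$, all of $Y_1$ and $Y_2$ is at least $2$ away from $x_i$. Thus $i$ belongs to $X'$ and has the same unit in both configurations. The difference $D=\phi_i^{(1)}-\phi_i^{(2)}$ is the potential of $Y_1$ minus that of $Y_2$.

The field of $p$ at $x_i$ has a component of at least $2(2R_0+2)^{-3}$ along $\hat n$. A nearby $p'$ contributes with the same sign. Distant particles and the periodic correction contribute $O(R^{-2})$. Fixing $R$ large, we get $|\nabla D(x_i)|\ge c$. The second derivatives of $D$ are bounded on $B(x_i,1)$, so for $t\le1$

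$$
\big\langle|D-D(x_i)|\big\rangle_{B(x_i,t)}\ge ct-Ct^2 . \tag{5}
$$

In either configuration, $\phi_i-\phi_i(x_i)\ge-\eta_i-t^2/10$ on this ball, and by (3) its average is at most $2t^2/5$. Its mean absolute value is therefore at most $2\eta_i+t^2$. Since $\eta_i\le\epsilon(2R_0+4)$, the left side of (5) is at most $C\epsilon+2t^2$. Choosing first $t$ and then $\epsilon$ small gives a contradiction. ∎

Next we show that an unstable configuration can be improved by a move that still works after all the particles are slightly displaced. Distances between configurations are Euclidean in all $3N$ coordinates, and infinite if the spin labels differ.

Fix a point $y$, a vector $u\in\mathbb R^3$, an energy $\gamma\ge\epsilon$ and a small $\delta>0$. For a set of labels $I$, let $\mathcal B_I$ consist of the configurations having a particle $i$ with unit $I$ and

$$
|x_i-y|\le\delta,\qquad |y_i-x_i-u|\le\delta,\qquad \gamma\le G_i\le2\gamma . \tag{6}
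$$

Let $S_I$ translate the particles of $I$ by $u$.

**Lemma 2.** *There are absolute constants $v_0,d_0$, and a $\delta$ depending only on $d$, such that for every configuration $\tilde X$ at distance less than $3\delta$ from $\mathcal B_I$:*

*(a) $S_I\tilde X$ respects the hard core, and its total potential energy is lower by at least $\gamma/2$;*

*(b) the particles of $S_I\tilde X$ within $1/4$ of $y+u$ are exactly those of $I$;*

*(c) $\tilde X$ is this close to at most $C\gamma$ of the sets $\mathcal B_{I'}$.*

*Proof.* Choose $X\in\mathcal B_I$ within $3\delta$ of $\tilde X$, and take $\delta\le1/100$ and $d_0\le1/10$. Each particle of $I$ starts within $4\delta+d/2$ of $x_i$ and ends within the same distance of $y_i$. By (i), all other particles stay at least $1/2-3\delta$ from $y_i$. This proves (b) and the hard-core condition.

It also shows that $w=\tilde w$ between $I$ and the rest after the move, while $w\ge\tilde w$ before it. We may therefore bound the Coulomb gain from below using $\tilde w$.

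By (ii) and the Schwarz inequality, displacing the other particles from $X$ to $\tilde X$ changes $\phi_i$ by at most $C\delta(1+\eta_i)^{1/2}$ near $x_i$, and by at most $C\delta$ near $y_i$. Together with (iii), this shows that each particle of $I$ gains at least

$$
G_i-C(\delta+d)\,(1+\eta_i+|y_i-x_i|).
$$

The last bracket is at most $CG_i$, by (2) and $G_i\ge\epsilon$. So the gain exceeds $3G_i/4$ when $\delta$ and $d_0$ are small.

In the hard-core case we also require $\delta<d/24$. Then $I$ has no pairing interaction with the rest, before or after the move. Its internal energy is unchanged, *however strong the attraction*. In the bounded case, (ii) limits the change in pairing energy to $Cv_0(1+\eta_i)$, which is below $G_i/4$ for small $v_0$. This proves (a).

For (c), the particles of every such $I'$ lie in $B(y,1)$. In the bounded case this ball holds at most $C\gamma$ particles, by (ii). In the hard-core case their number is bounded in terms of $d$. ∎

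We turn to the quantum problem. In each particle-number sector we subtract the free energy from $H$, so that $\mathrm{Tr}\,e^{-\beta H}=1$. For the Schatten norms $\|A\|_p=(\mathrm{Tr}|A|^p)^{1/p}$ this gives $\|e^{-tH}\|_{\beta/t}=1$.

**Lemma 3.** *For $0<\tau\le\Lambda$,*

$$
\|1_{\Omega_z}\,e^{-\tau H}\|_{\beta/\tau}\le Ce^{-c\tau}. \tag{7}
$$

*Proof.* The left side never exceeds one. We may therefore assume that $\tau$, and with it $r_s\ge\tau^2$, is larger than a constant. Fix $(y,u,\gamma)$, and let $\mathcal B$ be the closure of $\bigcup_I\mathcal B_I$. Put

$$
f_I=\min\{1,\,[2-\mathrm{dist}(X,\mathcal B_I)/\delta]_+\},\qquad f_0=1-\max_If_I .
$$

The sum of the squares of these functions is at least $1/2$. Dividing by its square root gives functions $\chi_0,\chi_I$ whose squares sum to one. By Lemma 2(c), their squared gradients sum to at most $C\gamma/\delta^2$. Moreover $\chi_0=0$ within $\delta$ of $\mathcal B$.

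For a wave function $\xi$, define

$$
J\xi=\Big(\chi_0\xi,\ \sum_IS_I\chi_I\xi\Big),
$$

which lies in the direct sum of two copies of the Hilbert space. The construction is covariant under permutations, so both components have the Bose or Fermi symmetry of $\xi$. By Lemma 2(b), the terms with different $I$ have disjoint supports. Hence $J$ is an isometry, and these terms have no cross matrix elements of $H$.

Translations preserve the kinetic energy. The IMS localization formula [16] and Lemma 2(a) therefore give, as quadratic forms,

$$
J^\dagger(H\oplus H)J\le H-\frac\gamma2(1-\chi_0^2)+\frac{C\gamma}{r_s\delta^2}\le H'-\frac\gamma4,
\qquad H'\equiv H+\frac\gamma2\chi_0^2 .
$$

By the min-max principle,

$$
\mathrm{Tr}\,e^{-\beta H'}\le2e^{-\beta\gamma/4}. \tag{8}
$$

Next let $F=\min\{\mathrm{dist}(X,\mathcal B),\delta\}$, so that $|\nabla F|\le1$. The real part of the form $e^{-\lambda F}H'e^{\lambda F}$ is at least $H-\lambda^2/2r_s$. Apply this inequality to the antisymmetric product of $k$ copies of the system. It shows that the product of the $k$ largest singular values of $e^{-\lambda F}e^{-t'H'}e^{\lambda F}$ is at most the corresponding product for $e^{t'\lambda^2/2r_s}e^{-t'H}$. Such inequalities for all $k$ imply the same ordering of every Schatten norm [17].

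Since $F=0$ on $\mathcal B$ and $F=\delta$ wherever $\chi_0\ne0$, the choice $\lambda=r_s\delta/t'$ gives

$$
\|1_{\mathcal B}\,e^{-t'H'}\chi_0^2\|_{\beta/t'}\le e^{-r_s\delta^2/2t'} . \tag{9}
$$

Insert (8) and (9) into Duhamel's formula,

$$
e^{-tH}=e^{-tH'}+\frac\gamma2\int_0^te^{-t'H'}\chi_0^2\,e^{-(t-t')H}\,dt' .
$$

For $t\le\beta$, Hölder's inequality gives

$$
\|1_{\mathcal B}\,e^{-tH}\|_{\beta/t}\le2e^{-t\gamma/4}+\frac{t\gamma}2\,e^{-r_s\delta^2/2t}.
$$

Choose $t=\tau\sqrt{\epsilon/\gamma}\le\tau$, use $r_s\ge\tau^2$, and multiply by $e^{-(\tau-t)H}$. The result is

$$
\|1_{\mathcal B}\,e^{-\tau H}\|_{\beta/\tau}\le Ce^{-c\tau\sqrt\gamma}. \tag{10}
$$

Finally, let $\gamma$ run over $\epsilon,2\epsilon,4\epsilon,\dots$, and let $y$ and $u$ run over grids of mesh at most $\delta$. By (2), $\Omega_z$ is covered by the sets $\mathcal B$ with $|y-z|\le C\gamma$ and $|u|\le C\sqrt\gamma$. There are at most $C\gamma^{9/2}$ of these for each $\gamma$. Summing (10) proves (7). ∎

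Let $N_z$ count the particles in $B(z,1)$. Translation invariance gives $\langle N_z\rangle=1$. For $\Lambda$ larger than a constant we also have

$$
\langle1_{\Omega_z}\rangle\le Ce^{-c\Lambda},\qquad\langle N_z^2\rangle\le C. \tag{11}
$$

The first bound is (7) at $\tau=\Lambda$, combined with Hölder's inequality. For the second, (ii) gives $N_z\le2+8(\eta_i+8)$ for any particle $i$ in the ball. For large $k$, the event $N_z>k$ is thus covered by sets $\mathcal B$ with $\gamma\ge ck$, at most $C\gamma^{3/2}$ for each $\gamma$. By (10) its probability is at most $Ce^{-c\sqrt k}$.

We can now state the main result. Let $O_z$ be one of two kinds of operator, with spin labels included in the integrations:

- the annihilator $\psi(f)$ of a normalized orbital supported in $B(z,1)$, in which case we put $\ell=0$;
- for fermions, the pair annihilator $\iint\bar{\mathcal F}(x,x')\,\psi(x')\psi(x)$, where $\|\mathcal F\|_2=1$ and $\mathcal F$ is supported on $x\in B(z,1)$, $|x'-x|\le\ell$.

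**Theorem 1.** *For two operators of the same kind with $|z-z'|\ge R+\ell+1$,*

$$
|\langle O_z^\dagger O_{z'}\rangle|\le Ce^{-c\Lambda}. \tag{12}
$$

*The constants do not depend on $N$, $T$, $r_s$, the pairing potential, or the size and symmetry of the pair function.*

*Proof.* For both kinds of operator, $\|O_z\xi\|^2\le\langle\xi,N_z\xi\rangle$. For pairs, use the Schmidt decomposition $\mathcal F=\sum_k\lambda_k\,a_k\otimes b_k$, in which the orthonormal $a_k$ are supported in $B(z,1)$. Since $\|\psi(b_k)\|\le1$,

$$
\|O_z\xi\|\le\sum_k\lambda_k\|\psi(a_k)\xi\|\le\langle\xi,N_z\xi\rangle^{1/2}.
$$

In particular the left side of (12) is at most one, so we may assume that $\Lambda$ is large.

Put $Q=1-1_{\Omega_z}$. The wave function $O_zQ\xi$ can be nonzero at $X'$ only if some $X'\cup Y_1$ is stable around $z$. Likewise $O_{z'}Q\xi'$ can be nonzero at $X'$ only if some $X'\cup Y_2$ is stable around $z$. By Lemma 1 these two sets of $X'$ are disjoint, so

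$$
Q\,O_z^\dagger O_{z'}\,Q=0 .
$$

The Schwarz inequality now gives

$$
|\langle O_z^\dagger O_{z'}\rangle|\le\langle N_z1_{\Omega_z}\rangle^{1/2}+\langle N_{z'}1_{\Omega_z}\rangle^{1/2}.
$$

By (11), each term is at most $C\langle1_{\Omega_z}\rangle^{1/4}\le Ce^{-c\Lambda}$. ∎

To obtain the condensate, take a normalized relative wave function $\Phi$ of range $\ell$, and set

$$
P=L^{-3/2}\iint\bar\Phi(x'-x)\,\psi(x')\psi(x).
$$

Choose $\mathcal F=(4\pi/3)^{-1/2}\,1_{B(z,1)}(x)\,\Phi(x'-x)$. Then $\langle P^\dagger P\rangle/N$ is exactly the average of $\langle O_z^\dagger O_{z'}\rangle$ over $z$ and $z'$. Nearby points contribute only $C(1+\ell)^3/N$. Hence, at fixed density,

$$
\boxed{\ \limsup_{N\to\infty}\frac{\langle P^\dagger P\rangle}{N}\le Ce^{-c\,\omega_p/E_F}\qquad(T\le\omega_p).\ } \tag{13}
$$

The Schmidt argument also gives $\|P\|^2\le N\|\Phi\|_2^2$, so (13) extends by truncation to every normalized $\Phi$. The same averaging bounds the condensate fraction of the charged Bose gas by $Ce^{-c\sqrt{r_s}}$ in this temperature range. Both statements include $T=0$.

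In the hard-core case (13) is uniform in $g$, and so it persists as $g\to\infty$. The ideal Bose gas, which the Gaussian theory produces in this limit, is completely condensed at $T=0$ for every $\omega_p$. For local pairing, the disappearance of Coulomb effects at strong coupling is thus an artifact of the approximation.

The power $\sqrt{r_s}$ in (12) cannot be increased. Consider spinless bosons with $v=0$ at $T=0$, and let $\rho(u)$ be the one-body density matrix, normalized to $\rho(0)=1$. We claim that its average over directions satisfies

$$
\langle\rho(u)\rangle_{|u|=r}\ge e^{-\sqrt{r_s}\,r^2/4}. \tag{14}
$$

The ground state of distinguishable particles is unique and positive, and hence bosonic. Therefore $\rho(u)$ is the limit as $\beta\to\infty$ of $\mathrm{Tr}(S_ue^{-\beta H})/\mathrm{Tr}\,e^{-\beta H}$ for distinguishable particles, where $S_u$ translates particle 1. In the Feynman-Kac formula, write the path of that particle as a closed path plus $\theta(\tau)u$, with

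$$
\theta(\tau)=\frac{\sinh[(\tau-\beta/2)/\sqrt{r_s}]}{2\sinh(\beta/2\sqrt{r_s})}.
$$

Average the resulting change of action over the direction of $u$. The kinetic cross term vanishes, and by Newton's theorem the Coulomb energy rises by at most $\theta^2r^2/2$. The mean change is therefore at most

$$
\frac{r^2}2\int_0^\beta(r_s\dot\theta^2+\theta^2)\,d\tau=\frac{\sqrt{r_s}\,r^2}4\coth\frac{\beta}{2\sqrt{r_s}} .
$$

Jensen's inequality gives (14). At any fixed large separation, the direction-averaged correlation thus lies between $e^{-C\sqrt{r_s}}$ and $e^{-c\sqrt{r_s}}$ as $r_s\to\infty$.

The same mechanism affects the electron spectrum. Let $f$ be a normalized orbital supported in $B(z,1)$, and define the removal spectrum

$$
\mathcal A^-(d\omega)=\sum_{m,n}e^{-\beta E_n}\,|\langle m|\psi(f)|n\rangle|^2\,\delta(\omega-E_m+E_n)\,d\omega .
$$

Here $n$ runs over $N$-particle eigenstates and $m$ over $(N-1)$-particle eigenstates. The addition spectrum $\mathcal A^+$ is defined in the same way with $\psi^\dagger(f)$ and $N+1$ particles. Because the free energies have been subtracted, $\omega$ is the excitation energy measured from the chemical potential for removal or for addition.

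**Theorem 2.** *For fermions there is a constant $\Delta>0$, depending only on $d$, such that*

$$
\mathcal A^\pm\big((-\infty,\Delta]\big)\le Ce^{-c\Lambda}. \tag{15}
$$

*Proof.* Put $\tau=\Lambda/2\le\beta/2$. Then

$$
\int e^{-\tau\omega}\mathcal A^-(d\omega)=\big\|e^{-\tau H/2}\,\psi(f)\,e^{-(\beta-\tau)H/2}\big\|_2^2 .
$$

Lemma 1 with $Y_2$ empty gives $Q\psi(f)Q=0$, so

$$\psi(f)=1_{\Omega_z}\psi(f)+Q\psi(f)1_{\Omega_z}.$$

In each term $1_{\Omega_z}$ stands next to a propagator of duration at least $\tau/2$. Since $\|\psi(f)\|\le1$, Lemma 3 and Hölder's inequality bound the integral by $Ce^{-c_1\tau}$ for some $c_1>0$. The weight below $\Delta=c_1/2$ is then at most $e^{\tau\Delta}Ce^{-c_1\tau}=Ce^{-c_1\Lambda/4}$. For $\mathcal A^+$, use the adjoint identity between the sectors $N$ and $N+1$. ∎

In physical units the width $\Delta$ is a fixed fraction of $e^2/\kappa a=0.61\,\omega_p^2/E_F$. At large $r_s$ the suppression persists up to temperatures that are a fixed fraction of the same scale. This is a charge pseudo-gap, of the type familiar from Coulomb glasses [12] and found numerically in clean Coulomb lattice models [18]. It is distinct from the pairing precursor that narrows with $\omega_p$ in Ref. 4.

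Those authors observed that a theory with a single energy scale has difficulty keeping the pseudo-gap temperature large as $E_F\to0$. If that limit is reached by $m^*\to\infty$ at fixed density, the Coulomb scale stays finite, while by (13) the condensate vanishes.

These results have definite limits. The constants have not been optimized, so the bounds describe large $r_s$ and give no numerical prediction for the cuprates. We treat local potentials, and the separable potential of Refs. 2 and 4 is not covered. We bound the order parameter and not $T_c$, and we do not prove that the condensate is exactly zero, as is expected in a Wigner crystal. The lower bound (14) concerns fixed separations only. The spin susceptibility and specific heat are not addressed.

In summary, long-range Coulomb repulsion makes the pair condensate of a three-dimensional system exponentially small in $\omega_p/E_F$, however tightly the pairs are bound. The proof retains all mode-mode coupling, holds uniformly in the volume, and makes no assumption about the phase. It rests on one electrostatic fact: a locally stable arrangement of charges becomes unstable when a charge is removed. The same fact produces a pseudo-gap in the local electron spectrum.

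---

[1] V. J. Emery and S. A. Kivelson, Nature **374**, 434 (1995).

[2] P. Nozières and S. Schmitt-Rink, J. Low Temp. Phys. **59**, 195 (1985); C. A. R. Sá de Melo, M. Randeria and J. R. Engelbrecht, Phys. Rev. Lett. **71**, 3202 (1993).

[3] Q. Chen, Z. Wang, R. Boyack, S. Yang and K. Levin, Rev. Mod. Phys. **96**, 025002 (2024).

[4] J. Maly, K. Levin and D. Z. Liu, arXiv:cond-mat/9609083.

[5] S. Moroni, S. Conti and M. P. Tosi, Phys. Rev. B **53**, 9688 (1996).

[6] C. Zhang, B. Capogrosso-Sansone, M. Boninsegni, N. V. Prokof'ev and B. V. Svistunov, arXiv:2207.12443.

[7] *A phenomenological universal expression for the condensate fraction in strongly-correlated two-dimensional Bose gases*, arXiv:2508.19615.

[8] E. H. Lieb and J. P. Solovej, Commun. Math. Phys. **217**, 127 (2001).

[9] L. Pitaevskii and S. Stringari, Phys. Rev. B **47**, 10915 (1993); W. R. Magro and D. M. Ceperley, Phys. Rev. Lett. **73**, 826 (1994).

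[10] T. Grover, arXiv:2612.19847.

[11] O. Penrose and L. Onsager, Phys. Rev. **104**, 576 (1956).

[12] A. L. Efros and B. I. Shklovskii, J. Phys. C **8**, L49 (1975).

[13] E. Thoma, arXiv:2210.05902. For Lieb's separation argument see S. Rota Nodari and S. Serfaty, arXiv:1307.3363, and S. Serfaty, arXiv:2407.21194.

[14] S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton, 1982); E. B. Davies, *Heat Kernels and Spectral Theory* (Cambridge, 1989).

[15] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order* (Springer, 1983), Chaps. 2–4.

[16] H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon, *Schrödinger Operators* (Springer, 1987), Chap. 3.

[17] B. Simon, *Trace Ideals and Their Applications*, 2nd ed. (AMS, 2005), Chaps. 1–2.

[18] Y. Pramudya et al., arXiv:1012.2396; K. Driscoll, A. Ralko and S. Fratini, arXiv:2010.02858.
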